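\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ro}{\mathring{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Einstein manifolds and sharp integral bounds]{Einstein manifolds and sharp integral bounds for the curvature operator of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact Einstein $n$-manifold of positive scalar curvature, let $\bar\lambda$ be the average of all eigenvalues of the curvature operator of the second kind, and let $\bar\lambda-\Lambda_k$ be the average of the lowest $k$. We prove that if $n\geq4$, $k=\frac{n+2}{6}$ and the $L^{n/2}$ mean of $\Lambda_k$ (the $L^{13/5}$ mean when $n=5$) is at most $\frac{3n}{n+2}\bar\lambda$, then the manifold has constant curvature or is covered by a complex projective space. No pointwise bound is assumed, and the constant is optimal in every even dimension. For large $n$ we reach $k=\frac{n+2}{2}$, where products of two spheres are the only new examples. In that case neither $k$ nor the constant can be increased.
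\end{abstract}

\maketitle

\section{Introduction}
The curvature tensor of a Riemannian manifold $(M^n,g)$ acts on $2$-forms and also on symmetric $2$-tensors. The second action, compressed to trace-free tensors, is the curvature operator of the second kind $\Ro$ (see \cite{BK}). Let $\lambda_1\le\cdots\le\lambda_N$ be its eigenvalues, where $N=\frac{(n-1)(n+2)}2$. Their average is $\bar\lambda=\frac{s}{n(n-1)}$, where $s$ is the scalar curvature. For real $1\le k<N$ put
$$\Sigma_k=\lambda_1+\cdots+\lambda_{[k]}+(k-[k])\lambda_{[k]+1},\qquad \Lambda_k=\bar\lambda-\tfrac1k\Sigma_k\ge0 .$$
One calls $\Ro$ $k$-nonnegative if $\Sigma_k\ge0$, that is, if $\Lambda_k\le\bar\lambda$. The function $\Lambda_k$ is nonincreasing in $k$, and on an Einstein manifold it depends only on the Weyl tensor.

Interest in this operator goes back to Nishikawa's conjecture \cite{N}, which was settled by Cao, Gursky and Tran \cite{CGT} and Li \cite{L1}. For Einstein manifolds, following Kashiwada \cite{K}, Dai and Fu \cite{DF} obtained constant curvature from $[\frac{n+2}4]$-nonnegativity when $n\ge8$. Fu, Lu and Dai \cite{FLD} raised the index to about $\frac{3n}{10}$, and Li and Petersen \cite{LP} raised it to about $\frac{5n}4$.

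Li \cite{L2} introduced the weaker conditions $\frac1k\Sigma_k\ge-\theta\bar\lambda$. He proved that a compact Einstein manifold is flat or a rational homology sphere if $k=\frac{n+2}2$ and $\theta<\frac{2(n-1)}{n+2}$, and he observed that $\CP^{n/2}$ and the Einstein products of two round spheres lie on the boundary of this condition. The limiting value of $\theta$ corresponds to
\begin{equation}\label{1.1}
\Lambda_k\le\frac{3n}{n+2}\,\bar\lambda .
\end{equation}
Constant curvature was deduced for smaller $\theta$, and $k$ up to about $\frac n4$, by Cheng and Wang \cite{CW1,CW2}, by Fu and Lu \cite{FL}, and in \cite{LP}. Li and Petersen \cite[Conjecture 2]{LP} conjectured that \eqref{1.1} with $k=\frac{n+2}2$ forces local symmetry for $n\ge5$.

In this paper we reach the constant in \eqref{1.1}, and we require the inequality only in the mean. Manifolds are connected. All integrals and norms $\|\cdot\|_p$ are taken with respect to the volume measure normalized to total mass one.

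\begin{theorem}\label{th1}
Let $(M,g)$ be a compact Einstein manifold of dimension $n\ge4$ with $s>0$. Let $p=\frac n2$ if $n\ne5$, and $p=\frac{13}5$ if $n=5$. If
$$\big\|\Lambda_{\frac{n+2}6}\big\|_p\le\frac{3n}{n+2}\,\bar\lambda,$$
then $(M,g)$ has constant curvature, or equality holds, $n$ is even and $(M,g)$ is covered by $\CP^{n/2}$ with a Fubini--Study metric.
\end{theorem}

\begin{theorem}\label{th2}
There is an absolute constant $n_0$ with the following property. Let $(M,g)$ be a compact Einstein manifold of dimension $n\ge n_0$ with $s>0$. If
$$\big\|\Lambda_{\frac{n+2}2}\big\|_{n/2}\le\frac{3n}{n+2}\,\bar\lambda,$$
then $(M,g)$ has constant curvature, or equality holds and $(M,g)$ is covered by $\CP^{n/2}$ with a Fubini--Study metric or by an Einstein product of round spheres $S^a\times S^{n-a}$, $2\le a\le n-2$.
\end{theorem}

If \eqref{1.1} holds pointwise on a complete Einstein manifold, then the metric is flat, or else $s>0$ and the manifold is compact. So we have the following.

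\begin{corollary}\label{cor}
Let $(M,g)$ be a complete Einstein manifold of dimension $n\ge4$ satisfying \eqref{1.1} at every point.

(1) If $k\le\frac{n+2}6$, then $(M,g)$ has constant curvature or is covered by $\CP^{n/2}$.

(2) If $k=\frac{n+2}2$ and $n\ge n_0$, then $(M,g)$ has constant curvature or is covered by $\CP^{n/2}$ or by a product of two round spheres.
\end{corollary}

\begin{remark}\label{models}
The models have the following spectra \cite{BK,L2}. On $\CP^{n/2}$, the operator $\Ro-\bar\lambda$ equals $-\frac{3n}{n+2}\bar\lambda$ on the trace-free Hermitian tensors and $\frac{3(n-2)}{n+2}\bar\lambda$ on the anti-Hermitian ones. On $S^a\times S^{n-a}$ we have $\Lambda_k=(1+\frac{n-1}k)\bar\lambda$ for $k\le a(n-a)+1$. Hence the constant in Theorem \ref{th1} is optimal for every even $n$. In Theorem \ref{th2} the constant is optimal for every $n$, and the conclusion fails for every larger $k$.
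\end{remark}

\begin{remark}
If $\Ro$ is $l$-nonnegative and $k\le l<N$, then $\Sigma_k\ge-(l-k)\frac{N}{N-l}\bar\lambda$. For $k=\frac{n+2}6$, $l=\frac{n+2}4$ and $s>0$ this gives \eqref{1.1} strictly, so Theorem \ref{th1} contains \cite[Theorem 1.1]{DF}. For $k=\frac{n+2}2$ and $l=\frac{3n(n+2)}{2(n+4)}$ it gives \eqref{1.1} again. Thus for large $n$ the rational homology spheres in the Einstein theorem of Nienhaus, Petersen and Wink \cite{NPW} have constant curvature. We do not compute $n_0$, and we do not reach $k=\frac{n+2}2$ when $n<n_0$. In particular we prove the conjecture of Li and Petersen only in high dimensions.
\end{remark}

The passage from pointwise to integral hypotheses by Kato and Sobolev inequalities is a known method; see \cite{HV,IS}, and \cite{GL} for a sharp result in dimension four. Our contribution is the sharp pointwise algebra. For Theorem \ref{th1} we write the Bochner term as a sum over triples of eigenvalues, as Tachibana \cite{T} did for the operator of the first kind, and apply Schur's inequality. For Theorem \ref{th2} we replace $|W|$ by a convex function that also involves the extreme eigenvalues of $\Ro$, in the spirit of Hamilton \cite{H} and Brendle \cite{Br}.

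\section{Preliminaries}
Let $V$ be an $n$-dimensional Euclidean space. The space $S^2(V)$ of symmetric matrices carries the inner product $\tr(hh')$. It has the orthonormal basis $e_{ii}=e_i\otimes e_i$ and $e_{ij}=\frac1{\sqrt2}(e_i\otimes e_j+e_j\otimes e_i)$, $i<j$. Its trace-free part is $S^2_0(V)$, and we put $\hat g=g/\sqrt n$. For operators on $S^2(V)$, $\|\cdot\|$ is the Hilbert--Schmidt norm, $T(h,h')=\langle Th,h'\rangle$, and $T_-=\max\{-T,0\}$. We also write $\Sigma_k(T)$ for the partial sums of eigenvalues of a self-adjoint $T$. If $-\delta$ is its $\lceil k\rceil$-th smallest eigenvalue, then
\begin{equation}\label{2.1}
-\Sigma_k(T)=k\delta+\tr(T+\delta)_- .
\end{equation}
This is the basis of the weight principle of \cite{NPW}.

Let $A$ be an algebraic curvature tensor, with sectional curvatures $K_{ij}=A_{ijij}$. Define $\widetilde A$ on $S^2(V)$ by
$$(\widetilde Ah)_{ij}=\sum_{k,l}b_{ij,kl}h_{kl},\qquad b_{ij,kl}=\tfrac12(A_{iklj}+A_{ilkj}).$$
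Then $\widetilde Ag=-\Ric$, $\|\widetilde A\|^2=\sum b_{ij,kl}^2=\frac34|A|^2$, $b_{ii,jj}=-K_{ij}$ and $b_{ij,ij}=\frac12K_{ij}$. Moreover $b_{ij,kl}=b_{ji,kl}=b_{kl,ij}$, and the Bianchi identity gives
\begin{equation}\label{2.2}
b_{ij,kl}+b_{ik,jl}+b_{il,jk}=0,\qquad 3A_{ijkl}=2(b_{il,jk}-b_{ik,jl}).
\end{equation}
In particular $b_{ii,il}=0$ and $b_{ij,il}=-\frac12b_{ii,jl}$. A symmetric array $w=(w_{ij})$ is identified with the operator $e_{ij}\mapsto w_{ij}e_{ij}$, so that $\tr(w\widetilde A^2)=\sum w_{ij}b_{ij,kl}^2$. For $S\in S^2(V)$ let $L_Sh=\frac12(Sh+hS)$. If $S=\diag(s_1,\dots,s_n)$, then $L_S$ is the array $\frac12(s_i+s_j)$.

Let $I$ be the tensor of constant curvature $1$, and put
$$Q(A)_{ijkl}=\sum_{p,q}\Big(\tfrac12A_{ijpq}A_{klpq}+A_{ipkq}A_{jplq}-A_{iplq}A_{jpkq}\Big).$$
If $W$ is a Weyl tensor, then so is $Q(W)$, and by \cite[Section 2]{BW}
\begin{equation}\label{2.3}
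Q(W+\sigma I)=Q(W)+(n-1)\sigma^2I .
\end{equation}
For a Weyl tensor $W$ we write
$$B=\widetilde W,\qquad P=\tr\big(B\,\widetilde{Q(W)}\big),\qquad \Lambda_k=-\tfrac1k\Sigma_k\big(B|_{S_0^2(V)}\big),\qquad c_n=\frac{(n-1)(n+2)}{3n}.$$

Now let $(M,g)$ be a compact Einstein manifold, scaled so that $\Ric=(n-1)g$. Then $\bar\lambda=1$ and $\Ro=1+B$, so the two definitions of $\Lambda_k$ agree, and \eqref{1.1} reads $c_n\Lambda_k\le n-1$. We use three known facts. The first is the equation $\Delta W=2(n-1)W-2Q(W)$ (see \cite{Br}), which gives
\begin{equation}\label{2.4}
\tfrac12\Delta\|B\|^2=\|\nabla B\|^2+2\big((n-1)\|B\|^2-P\big).
\end{equation}
The second is the refined Kato inequality $|\nabla W|^2\ge\frac{n+1}{n-1}|\nabla|W||^2$ \cite{BKN,CGH}. The third is the Sobolev inequality \cite{BV}
\begin{equation}\label{2.5}
\|u\|_q^2\le\frac{q-2}n\int|\nabla u|^2+\int u^2,\qquad 2<q\le\frac{2n}{n-2}.
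\end{equation}

\section{A Bochner formula for the curvature operator of the second kind}

\begin{lemma}\label{lem3.1}
Let $A$ be an algebraic curvature tensor, $S=\diag(s_1,\dots,s_n)$ and $w_{ij}=(s_i-s_j)^2$. Then $\widetilde{Q(A)}(S,S)=-|\widetilde AS|^2-\E$, where
\begin{equation}\label{3.1}
\begin{aligned}
3\E&=\sum b_{ij,kl}^2\big[(s_i+s_j)(s_k+s_l)-2(s_is_j+s_ks_l)\big]\\
&=\tr(w\widetilde A^2)-2\|[L_S,\widetilde A]\|^2 .
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
We have $\widetilde{Q(A)}(S,S)=-\sum s_is_jQ(A)_{ijij}$. The middle term of $Q$ contributes $-|\widetilde AS|^2$. Since $A_{ipjq}A_{jpiq}=b_{ij,pq}^2-\frac14A_{ijpq}^2$, formula \eqref{2.2} gives
$$\E=\sum s_is_j\big(\tfrac34A_{ijpq}^2-b_{ij,pq}^2\big)=\tfrac23\sum s_is_j\big(b_{ip,jq}^2+b_{iq,jp}^2-2b_{ij,pq}^2\big).$$
Relabelling the indices gives the first line of \eqref{3.1}. The second follows because the bracket equals $\frac12[w_{ij}+w_{kl}-(s_i+s_j-s_k-s_l)^2]$.
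\end{proof}

For the rest of this section $W\neq0$ is a Weyl tensor and $n\ge4$. Let $\{S_\alpha\}$ be an orthonormal eigenbasis of $B$ on $S_0^2(V)$, with eigenvalues $\mu_\alpha$, and let $L_\alpha=L_{S_\alpha}$. The numbers
$$p_{\alpha\beta\gamma}=(\tr S_\alpha S_\beta S_\gamma)^2=\langle L_\alpha S_\beta,S_\gamma\rangle^2$$
are symmetric in the three indices. For a function $f(x,y,z)$ put
$$\langle f\rangle=\sum_{\alpha,\beta,\gamma}p_{\alpha\beta\gamma}f(\mu_\alpha,\mu_\beta,\mu_\gamma).$$
Finally set $\epsilon=\frac1{n-2}$, $u=y+z+2\epsilon x$, and
$$m(x,y,z)=\frac2{3(n+4)}\big[(n-2)u^2+12(x-y)(x-z)\big].$$

\begin{proposition}\label{pro3.2}
We have $\langle xm\rangle=-P$ and $\langle m\rangle=c_n\|B\|^2$. Moreover the weights $M_\alpha=\sum_{\beta,\gamma}p_{\alpha\beta\gamma}m(\mu_\alpha,\mu_\beta,\mu_\gamma)$ are given by
\begin{equation}\label{3.2}
M_\alpha=\frac2{3(n+4)}\Big[(n+1)\|L_\alpha B+BL_\alpha\|^2+3(n+3)\mu_\alpha^2-3\|[L_\alpha,B]\|^2\Big].
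\end{equation}
\end{proposition}
\begin{proof}
Diagonalizing $S_\alpha$, we find $\tr L_\alpha^2=\frac{n+2}4$ and $\tr(L_\alpha^2B)=-\frac14\mu_\alpha$. Also $L_\alpha\hat g=S_\alpha/\sqrt n$ and $B\hat g=0$. Hence
\begin{equation}\label{3.3}
\sum_{\beta,\gamma}p_{\alpha\beta\gamma}=\kappa:=\frac{(n+4)(n-2)}{4n},\qquad \sum_{\beta,\gamma}p_{\alpha\beta\gamma}\mu_\beta=-\epsilon\kappa\mu_\alpha .
\end{equation}
Since $\sum\mu_\alpha(S_\alpha)_{ij}(S_\alpha)_{kl}=b_{ij,kl}$, formula \eqref{2.2} gives $\sum\mu_\alpha S_\alpha hS_\alpha=-\frac12Bh$, and in particular $\sum\mu_\alpha S_\alpha^2=0$. The array $w$ of Lemma \ref{lem3.1} is the map $w_\alpha h=[S_\alpha,[S_\alpha,h]]$. Therefore $\sum\mu_\alpha w_\alpha=B$ and $\sum\mu_\alpha L_\alpha^2=-\frac14B$. Multiplying the formula of Lemma \ref{lem3.1} by $\mu_\alpha$ and summing, we get
$$-P=\tfrac53\tr B^3+\tfrac43\langle xyz\rangle .$$
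On the other hand, by \eqref{3.3} and symmetry,
\begin{align*}
\langle xu^2\rangle&=2\langle xyz\rangle-2\epsilon(1+2\epsilon)\kappa\tr B^3, & \langle u^2\rangle&=2(1-2\epsilon)(1+\epsilon)\kappa\|B\|^2,\\
\langle x(x-y)(x-z)\rangle&=\langle xyz\rangle+(1+2\epsilon)\kappa\tr B^3, & \langle(x-y)(x-z)\rangle&=(1+\epsilon)\kappa\|B\|^2 .
\end{align*}
Since $(1+2\epsilon)\kappa=\frac{n+4}4$, the first two assertions follow. For fixed $\alpha$, the weighted sums of $u^2$ and of $(x-y)(x-z)$ over $\beta,\gamma$ are
$$\|L_\alpha B+BL_\alpha\|^2-3\epsilon\mu_\alpha^2\qquad\text{and}\qquad\tfrac{n+4}4\mu_\alpha^2+\tr(L_\alpha BL_\alpha B).$$
As $4\tr(L_\alpha BL_\alpha B)=\|L_\alpha B+BL_\alpha\|^2-\|[L_\alpha,B]\|^2$, this gives \eqref{3.2}.
\end{proof}

The first term of \eqref{3.2} is a multiple of the weight $|S_\alpha W|^2$ used in \cite{DF}. The expression $(x-y)(x-z)$ in $m$ can be negative, but Schur's inequality controls it.

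\begin{proposition}\label{pro3.3}
Let $1\le k<N$, and suppose that $kM_\alpha<c_n\|B\|^2$ for all $\alpha$. Then
\begin{equation}\label{3.4}
P\le c_n\Lambda_k\|B\|^2 .
\end{equation}
If equality holds, then $n$ is even and $W$ is a positive multiple of the Weyl tensor of $\CP^{n/2}$.
\end{proposition}
\begin{proof}
Choose $\delta$ as in \eqref{2.1} for $B|_{S^2_0(V)}$, and let $f(x)=\max\{x+\delta,0\}$. By Proposition \ref{pro3.2},
$$c_n\Lambda_k\|B\|^2-P=\langle f(x)m\rangle+\sum_\alpha(\mu_\alpha+\delta)_-\Big(\frac{c_n}k\|B\|^2-M_\alpha\Big).$$
The last sum is nonnegative. For $x\le y\le z$, the cyclic sum of $f(x)(x-y)(x-z)$ equals
\begin{equation}\label{3.5}
f(x)(y-x)(z-x)+(z-y)\big[f(z)(z-x)-f(y)(y-x)\big],
\end{equation}
which is nonnegative (Schur's inequality). Since $p_{\alpha\beta\gamma}$ is symmetric, $\langle f(x)m\rangle\ge0$. This proves \eqref{3.4}.

Suppose equality holds. Then $\mu_\alpha\ge-\delta$ for all $\alpha$, and so $\delta>0$. On every triple with $p_{\alpha\beta\gamma}\ne0$, the expression \eqref{3.5} vanishes, and $f(x)u=0$ for every ordering. The first condition forces $y=z$, and either $x=y$ or $x=-\delta$. By the second, the triple is a permutation of
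$$(-\delta,-\delta,-\delta),\qquad(0,0,0),\qquad\text{or}\qquad(-\delta,\delta',\delta'),\quad\text{where }\delta'=\tfrac{n-2}n\delta .$$
By \eqref{3.3}, every eigenvalue occurs in such a triple.

We claim that $0$ is not an eigenvalue. Otherwise $S^2_0(V)=E_0\oplus E_1$, where the kernel $E_0$ and the range $E_1$ of $B$ are both nonzero. For unit $S\in E_0$ and $S'\in E_1$, the list of triples shows that $SS'+S'S=0$, $S^2-\frac gn\in E_0$ and $S'^2-\frac gn\in E_1$. It follows that $nS^2S'=S'$ and $nS'^2S=S$. So all such $S$ and $S'$ have the same kernel, which must be zero, and $S^2=S'^2=\frac gn$. Then every trace-free symmetric matrix has scalar square, which is false.

Let $\Theta$ be $1$ on $g$ and on the $(-\delta)$-eigenspace, and $-1$ on the $\delta'$-eigenspace. By the list of triples, $\Theta$ is an automorphism of the product $hh'+h'h$ on $S^2(V)$. Hence $\Theta h=JhJ^T$ for some $J\in O(n)$. On $S^2_0(V)$ we have $B=-\frac\delta n(1+(n-1)\Theta)$. So $\tr B=0$ gives $(\tr J)^2+\tr J^2=2\tr\Theta=-n$, and therefore $J^2=-1$. Now compare with Remark \ref{models} and use \eqref{2.2}.
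\end{proof}

\begin{lemma}\label{lem3.4}
(1) We always have $M_\alpha<\frac{2(n-1)}n\|B\|^2$. So Proposition \ref{pro3.3} applies with $k=\frac{n+2}6$.

(2) There is an absolute constant $K_0$ such that, if $n\ge10$ and $\|B\|\ge K_0\max_\beta|\mu_\beta|$, then $M_\alpha<\frac{2(n-1)}{3n}\|B\|^2$. So in this case Proposition \ref{pro3.3} applies with $k=\frac{n+2}2$.
\end{lemma}
\begin{proof}
Write $S_\alpha=\diag(s_1,\dots,s_n)$ and
$$D=\|L_\alpha B+BL_\alpha\|^2=\tfrac14\sum b_{ij,kl}^2(s_i+s_j+s_k+s_l)^2 .$$

(1) The permutations of $(i,i,j,j)$ contribute $3K_{ij}^2$ to $\|B\|^2$ and $3(s_i+s_j)^2K_{ij}^2$ to $D$. For all other nonzero entries, $(s_i+s_j+s_k+s_l)^2\le6$. By the Cauchy--Schwarz inequality,
$$\mu_\alpha^2=\sum_i\Big(\sum_jK_{ij}s_j\Big)^2\le\sum_{i<j}(2-s_i^2-s_j^2)K_{ij}^2 .$$
Hence $\mu_\alpha^2<\frac23\|B\|^2$. Since $2+2s_is_j\le3$, we also get $D+3\mu_\alpha^2\le3\|B\|^2$, which is a weak form of an estimate in \cite{LP}. Finally $\|[L_\alpha,B]\|^2\ge2|[L_\alpha,B]\hat g|^2=\frac2n\mu_\alpha^2$. So \eqref{3.2} and $n\ge4$ give
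$$M_\alpha<\frac2{3(n+4)}\Big[3(n+1)+\frac{4(n-1)}n\Big]\|B\|^2\le\frac{2(n-1)}n\|B\|^2 .$$

(2) Call $i$ large if $|s_i|>\frac17$; there are at most $49$ large indices. Note that $\sqrt2+\frac27<\sqrt3$. So if $(s_i+s_j+s_k+s_l)^2>3$, then one of the pairs $ij$, $kl$ consists of large indices, or one large index occurs in both pairs. We have $b_{ij,il}=-\frac12b_{ii,jl}$ and $\sum_{k,l}b_{ij,kl}^2\le\max\mu_\beta^2$. Therefore $D\le\frac34\|B\|^2+O(\max\mu_\beta^2)$. For large $K_0$ we obtain $M_\alpha\le\frac23D+2\mu_\alpha^2<\frac35\|B\|^2$.
\end{proof}

\section{Proof of main theorems}
Throughout, $(M,g)$ is scaled so that $\Ric=(n-1)g$, and we assume $W\not\equiv0$.

\begin{lemma}\label{lem4.1}
Let $p\ge\frac n2$ and $0<a\le\frac{n(p-1)}2$. Let $v\ge0$ be continuous with $\|v\|_p\le1$. Suppose that $0\le u\in H^1(M)$ is not identically zero and that
\begin{equation}\label{4.1}
\int|\nabla u|^2\le a\int(v-1)u^2 .
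\end{equation}
Then equality holds in \eqref{4.1}. If $p=\frac n2$, then $u$ is constant and $v\equiv1$.
\end{lemma}
\begin{proof}
Let $q=\frac{2p}{p-1}$. By H\"older's inequality and \eqref{2.5},
$$\frac1a\int|\nabla u|^2+\int u^2\le\int vu^2\le\|u\|_q^2\le\frac2{n(p-1)}\int|\nabla u|^2+\int u^2,$$
so equality holds throughout. If $p=\frac n2$, then $u$ minimizes the Yamabe functional, and so it is smooth and positive. Since $M$ is not a round sphere, $u$ is constant by Obata's theorem \cite{O}. Then $\int v=1\ge\|v\|_p$, which gives $v\equiv1$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Let $k=\frac{n+2}6$, $v=\frac{c_n}{n-1}\Lambda_k$, $\gamma=\frac{n-3}{n-1}$ and $f=(\|B\|^2+t)^{1/2}$ with $t>0$. By \eqref{2.4} and the Kato inequality,
$$\Delta f^\gamma\ge2\gamma f^{\gamma-2}\big((n-1)\|B\|^2-P\big).$$
Multiply by $f^\gamma$, integrate, and let $t\to0$. We find that $u=\|B\|^\gamma$ lies in $H^1(M)$ and
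$$\int|\nabla u|^2\le2\gamma\int_{\{W\ne0\}}\Big(\frac P{\|B\|^2}-(n-1)\Big)u^2\le2(n-3)\int(v-1)u^2,$$
where the last step uses Lemma \ref{lem3.4}(1). The condition $2(n-3)\le\frac{n(p-1)}2$ of Lemma \ref{lem4.1} reads $(n-4)(n-6)\ge0$ when $p=\frac n2$. It also holds when $n=5$ and $p=\frac{13}5$.

Hence equality holds in \eqref{3.4} wherever $W\ne0$. By Proposition \ref{pro3.3}, $n$ is even, so $p=\frac n2$. Thus $\|B\|$ is constant, $c_n\Lambda_k\equiv n-1$, and $P\equiv(n-1)\|B\|^2$. Now \eqref{2.4} gives $\nabla R=0$. The Weyl tensor is a positive multiple of that of $\CP^{n/2}$, and the identity $c_n\Lambda_k=n-1$ fixes the multiple. So $R$ is the Fubini--Study curvature tensor, and Cartan's theorem completes the proof. \qed

\subsection{Proof of Theorem \ref{th2}}
From now on $k=\frac{n+2}2$ and $n$ is large. The constants in $O(\cdot)$ are absolute. For a Weyl tensor $W$, define
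$$\sigma=\max\Big\{\frac{-\min\mu_\alpha}n,\frac{\max\mu_\alpha}{n-2}\Big\},\qquad F(W)=\max\Big\{\sigma,\frac{\|B\|}{K_0n}\Big\}.$$
The function $F$ is $O(n)$-invariant and is a maximum of linear functionals.

\begin{proposition}\label{pro4.2}
For every $W\ne0$ there is a linear functional $\ell\le F$ with $\ell(W)=F(W)$ and
\begin{equation}\label{4.2}
\ell(Q(W))\le c_n\Lambda_kF(W).
\end{equation}
If equality holds, then $P\le c_n\Lambda_k\|B\|^2$. If equality holds in both, then $W$ is a positive multiple of the Weyl tensor of $\CP^{n/2}$ or of an Einstein product of two round spheres.
\end{proposition}

If $\|B\|\ge K_0n\sigma$, take $\ell(W')=\tr(B\widetilde{W'})/(K_0n\|B\|)$. The proposition then follows from Lemma \ref{lem3.4}(2).

Otherwise $F(W)=\sigma$. Scale $W$ so that $\sigma=\frac1{n-1}$, and let $A=W+\sigma I$ and $C=\widetilde A$. In what follows $b_{ij,kl}$, $K_{ij}$ and $\E$ refer to $A$. We have
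\begin{equation}\label{4.3}
-1\le C\le1,\qquad Cg=-g,\qquad\sum_jK_{ij}=1,\qquad\|C\|=O(1),
\end{equation}
and $C$ has a unit trace-free eigenvector $S=\diag(s_1,\dots,s_n)$ with eigenvalue $\pm1$. Since $1\pm C\ge2S\otimes S$ and $C(e_{ii},e_{ii})=0$, we have $s_i^2\le\frac12$.

Let $-d$ be the $\lceil k+1\rceil$-th smallest eigenvalue of $C$ on $S^2(V)$, and put
$$\N=(C+d)_-,\qquad X=\tr\N-2(1-d),\qquad Y=nd,\qquad U=2X+Y .$$
By \eqref{2.1}, $U=-2\Sigma_{k+1}(C)-4$. Since $\Sigma_k(B|_{S_0^2(V)})=\Sigma_{k+1}(C)+1-k\sigma$, this gives
\begin{equation}\label{4.4}
c_n\Lambda_k=1+\frac{n-1}{3n}U .
\end{equation}
Checking on eigenvalues, we see that
\begin{equation}\label{4.5}
C^2\le(1-d)C+d+2\N,\qquad2\N\le(1-d)(1-C).
\end{equation}
Finally, $\tr(C+d+\N)\ge0$ and $\tr C=\frac n2$ give $(n+1)d\ge-1-\frac2n\tr\N$. Therefore
\begin{equation}\label{4.6}
U\le O(1)\quad\text{implies}\quad\tr\N=O(1)\ \text{ and }\ d=O(1/n).
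\end{equation}
Note that $\E=O(1)$, by \eqref{3.1} and \eqref{4.3}.

\begin{lemma}\label{lem4.3}
If $CS=-S$, then $3\E\le U$. If equality holds, then $U=0$ and $A=A_1\oplus A_2$, where the $A_i$ are Einstein curvature tensors in dimensions at least $2$ with nonnegative curvature operator of the second kind.
\end{lemma}
\begin{proof}
We may assume $U\le3\E$, so that \eqref{4.6} applies. Let $w_{ij}=(s_i-s_j)^2$. Then $\tr w=n$ and $\tr(wC)=1+C(S,S)=0$. The operator
$$\N'=\N-(1-d)(\hat g\otimes\hat g+S\otimes S)$$
is nonnegative and has trace $X$. Put $\N_{ij}=\N(e_{ij},e_{ij})$ and $X_0=\sum_i\N'(e_{ii},e_{ii})$. By \eqref{3.1} and \eqref{4.5},
\begin{equation}\label{4.7}
U-3\E\ge2\sum_{i<j}(1-w_{ij})\N_{ij}+2X_0+2\|[L_S,C]\|^2 .
\end{equation}

\emph{Case 1: some $w_{ij}>1$.} We show that the right side of \eqref{4.7} is positive. Let $\varepsilon_{ij}=\max\{w_{ij}-1,0\}$. Only $O(1)$ of these numbers are nonzero, because $\varepsilon_{ij}>0$ forces $|s_i|,|s_j|>0.29$.

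Let $\phi_i$ be $\sqrt8s_i$ truncated to $[-1,1]$, and let $h=\diag(s_i\phi_i)$. Then $|h|\le1$ and $\langle h,\hat g\rangle^2\le\frac8n$. The matrix $(K_{ij}s_is_j-s_i^2s_j^2)$ has zero row sums. Since $\N\ge-C-d$, we get
\begin{align*}
X_0\ge\N'(h,h)&\ge-C(h,h)-\langle h,S\rangle^2-O(\tfrac1n)\\
&=\sum_{i<j}(\phi_i-\phi_j)^2(s_i^2s_j^2-s_is_jK_{ij})-O(\tfrac1n).
\end{align*}
Also $\|[L_S,C]\|^2\ge2\sum_{i<j}w_{ij}K_{ij}^2$, and $2\N_{ij}\le(1-d)(1-K_{ij})$ by \eqref{4.5}. Hence $U-3\E\ge\sum_{i<j}\Gamma_{ij}-O(\frac1n)$, where, omitting the indices $ij$ and writing $t=(\phi_i-\phi_j)^2$,
$$\Gamma=2t(s_i^2s_j^2-s_is_jK)+4wK^2-\varepsilon(1-K).$$

If $\varepsilon=0$, then $\Gamma\ge\frac t2(2s_is_j-K)^2\ge0$, because $t\le8w$. If $\varepsilon>0$, then $q=-s_is_j>\frac15$ and $3\le t\le4$. In this case $(\frac12-s_i^2)(\frac12-s_j^2)\ge0$ gives $\varepsilon\le2q^2+2q-\frac12\le4q^2$. Minimizing over $K$, we get
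\begin{equation}\label{4.8}
\Gamma\ge2tq^2-\varepsilon-\frac{(2tq+\varepsilon)^2}{16(1+\varepsilon)} .
\end{equation}
If $q\le\frac13$, then $\varepsilon\le\frac72q^2$, and the Cauchy--Schwarz inequality gives
$$\Gamma\ge\big(2t-\tfrac14t^2\big)q^2-\tfrac{17}{16}\varepsilon\ge\tfrac1{32}q^2 .$$
If $q\ge\frac13$, then $t=4$. The right side of \eqref{4.8} is decreasing in $\varepsilon$, so
$$\Gamma\ge\frac{q^3(15q-4)}{1+4q^2}\ge\frac1{54}.$$
Thus $U>3\E$ for large $n$.

\emph{Case 2: all $w_{ij}\le1$.} Now \eqref{4.7} gives $3\E\le U$. Suppose equality holds. Then $[L_S,C]=0$, so $CS^2=-S^2$. Since $X_0=0$, the matrix $S^2$ lies in the span of $g$ and $S$. So $S$ has exactly two eigenspaces $V_1,V_2$. On the mixed tensors $\M=V_1\odot V_2$ we have $w=1/\dim V_1+1/\dim V_2$. Hence $\dim V_i\ge2$ and $w<1$, and \eqref{4.7} gives $\N'=0$.

Commuting with $L_S$, the operator $C$ preserves $S^2(V_1)$, $\M$ and $S^2(V_2)$. In particular all mixed sectional curvatures vanish, so $C(x\odot y,x\odot y)=0$ for $x\in V_1$ and $y\in V_2$. Equality in the first part of \eqref{4.5} on $\M$ gives $C|_\M=(1+d)\Pi-d$, where $\Pi$ is a projection. Its rank is at most $\|C\|^2=O(1)$. One of the $V_i$ has dimension at least $\frac n2$, so some nonzero $x\odot y$ lies in $\ker\Pi$. Therefore $d=0$, and then $\tr C|_\M=0$ gives $C|_\M=0$. By \eqref{2.2}, $A$ splits. Finally $\N'=0$ and $d=0$ give $U=0$, and they give $C\ge0$ on each $S^2_0(V_i)$.
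\end{proof}

The eigenvalue $+1$ needs two elementary estimates. Put $a_i=|s_i|$. From now on $w_{ij}=(a_i+a_j)^2$ and $\varepsilon_{ij}=\max\{w_{ij}-1,0\}$, including the case $i=j$. We write $\sum'$ for a sum over the pairs $i<j$ with $s_is_j>0$.

\begin{lemma}\label{lem4.4}
We have $-3\E\le\tr(wC^2)-2\sum'w_{ij}K_{ij}^2$.
\end{lemma}
\begin{proof}
Fix $(i,j,k,l)$, and let $x_1,x_2,x_3$ be the squares of $b_{ij,kl},b_{ik,jl},b_{il,jk}$. Let $p_1=s_is_j+s_ks_l$ and $\bar p_1=a_ia_j+a_ka_l$, and define $p_\nu,\bar p_\nu$ likewise for the other two pairings. Let $\varrho=s_i^2+s_j^2+s_k^2+s_l^2$. After normalizing $\sum x_\nu=1$, formula \eqref{3.1} shows that these three entries contribute to $\tr(wC^2)+3\E$ a positive multiple of
$$G=\varrho+2\sum_\nu\bar p_\nu x_\nu+2\sum_\nu p_\nu(1-3x_\nu).$$
By \eqref{2.2} the largest $x_\nu$, say $x_1$, lies in $[\frac12,\frac23]$. Put $y_1=2x_1$, and $y_\nu=\frac{2x_1}{1-x_1}x_\nu$ for $\nu=2,3$. Then $|y_\nu-3x_\nu|\le x_\nu$ and $y_2+y_3=y_1<2$. As $\bar p_\nu\ge|p_\nu|$, we get
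\begin{align*}
G\ge\varrho+2\sum_\nu p_\nu(1-y_\nu)={}&\big(1-\tfrac{y_1}2\big)(s_i+s_j+s_k+s_l)^2+\tfrac{y_3}2(s_i-s_j+s_k-s_l)^2\\
&+\tfrac{y_2}2(s_i-s_j-s_k+s_l)^2\ge0 .
\end{align*}
The permutations of $(i,i,j,j)$ contribute exactly $(w_{ij}+w_{ii}+w_{jj}-3(s_i-s_j)^2)K_{ij}^2$. This is at least $2w_{ij}K_{ij}^2$ when $s_is_j>0$.
\end{proof}

Order the basis so that $s_1=\max s_i$ and $s_2=\min s_i$, and put $\tau=1-s_1^2-s_2^2$.

\begin{lemma}\label{lem4.5}
If $CS=S$, then
$$H:=\sum_i\varepsilon_{ii}+\sum_{i<j}\varepsilon_{ij}(1-K_{ij})-2{\sum}'w_{ij}K_{ij}^2\le2-\frac\tau{12}.$$
\end{lemma}
\begin{proof}
Testing $1+C\ge2S\otimes S$ on $e_{ii}\pm e_{jj}$ gives
\begin{equation}\label{4.9}
1\mp K_{ij}\ge(s_i\pm s_j)^2 .
\end{equation}
So if $\varepsilon_{ij}>0$, then $K_{ij}\ge\varepsilon_{ij}$ when $s_is_j<0$, and $K_{ij}\le-\varepsilon_{ij}$ when $s_is_j>0$. Hence
$$H\le\sum_i\varepsilon_{ii}+\sum_{i<j}\varepsilon_{ij}(1-\varepsilon_{ij})-2{\sum}'\varepsilon_{ij}^3 .$$
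We use $\varepsilon(1-\varepsilon)\le\min\{\frac14,\varepsilon,1-\varepsilon\}$ and $w_{ij}\le\frac53a_i^2+\frac52a_j^2$. Call $i$ big if $a_i>\frac12$. Every nonzero $\varepsilon_{ij}$ involves a big index, and there are at most three big indices. If there are none, then $H\le0$.

Suppose there are three. Then $\sum\varepsilon_{ii}\le1$. Only the three pairs of big indices have $\varepsilon_{ij}>0$, since $a_i^2+a_j^2<\frac12$ for all other pairs. So $H\le\frac74$.

Suppose there is one, say $i$. Then $\varepsilon_{ii}\le1$. If at most one $j\ne i$ has $\varepsilon_{ij}>0$, then $H\le\frac54$. Otherwise
$$\sum_{j\ne i}\varepsilon_{ij}\le2\big(\tfrac53a_i^2-1\big)+\tfrac52(1-a_i^2)\le\tfrac{11}{12},$$
and so $H\le\frac{23}{12}$.

Suppose there are two, say $i$ and $j$. Write $a_i^2=\frac12-t_i$, $a_j^2=\frac12-t_j$ and $t=t_i+t_j$. Then $\varepsilon_{ii}+\varepsilon_{jj}=2-4t$ and $1-\varepsilon_{ij}=2t+(a_i-a_j)^2\le2t+t^2$. Writing $x_+=\max\{x,0\}$, we have $\sum_{l\ne i,j}\varepsilon_{il}\le(\frac52t-\frac16-\frac53t_i)_+$, and similarly for $j$. By convexity in $t_i$,
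$$H\le2-4t+\min\big\{\tfrac14,2t+t^2\big\}+\big(\tfrac52t-\tfrac16\big)_++\big(\tfrac56t-\tfrac16\big)_+-2{\sum}'\varepsilon^3 .$$
If $t\ge\frac15$, this is at most $\frac{23}{12}$. If $t\le\frac15$, it is at most $2-\frac2{15}t-2\sum'\varepsilon^3$. In the latter case either $s_is_j<0$ and $t=\tau$, or $s_is_j>0$ and $\varepsilon_{ij}>\frac12$. Since $\tau\le1$, the lemma follows in every case.
\end{proof}

\begin{lemma}\label{lem4.6}
If $CS=S$ and $\tau>0$, then $-3\E<6+\frac{n-2}nU$.
\end{lemma}
\begin{proof}
Suppose instead that
\begin{equation}\label{4.10}
-3\E\ge6+\tfrac{n-2}nU .
\end{equation}
By \eqref{4.6}, $\Xi=|X|+|Y|=O(1)$. Put $\mathcal R=\tau+\sqrt{\tau\Xi}+\Xi/n$. Let $\M$ be the span of the $e_{1j}$ and $e_{2j}$ with $j\ge3$. Let $C_\M$ be the compression of $C$ to $\M$, and put $\nu=\tr_\M\N$ and $m_0=\tr_\M(C^2)$.

\emph{Step 1: $\Xi+m_0=O(\tau)$.} We have $s_1^2,s_2^2\in[\frac12-\tau,\frac12]$ and $|s_j|\le\sqrt\tau$ for $j\ge3$. By \eqref{4.9}, $1-K_{12}\le4\tau$. Each of the vectors $Ce_{11}$, $Ce_{22}$, $Ce_{12}$ has norm at most $1$ and has a component $\pm K_{12}$. So their remaining components have total square $O(\tau)$.

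On the plane spanned by $g$ and $e_{11}+e_{22}$, which is orthogonal to $\M$, the trace of $1+C$ is $O(\tau)$. Since $\N\ge-C-d$, it follows that $0\le\nu\le X+O(\tau)$. Also $\tr_\M C=2(1-K_{12})=O(\tau)$, so \eqref{4.5} gives
\begin{equation}\label{4.11}
0\le m_0\le2(n-2)d+2\nu+O(\tau)\le2(X+Y)+O(\mathcal R).
\end{equation}
As $m_0=O(1)$, this also shows that $\sqrt\tau\,m_0=O(\mathcal R)$.

Now split the first sum in \eqref{3.1} according to which indices lie in $\{1,2\}$, and consider the contributions to $-3\E$.
\begin{itemize}
\item Terms with all four indices in $\{1,2\}$ give $3(s_1-s_2)^2K_{12}^2\le6$.
\item The other terms in which $ij$ or $kl$ lies in $\{1,2\}$ give $O(\tau)$.
\item Terms with no index in $\{1,2\}$ give $O(\tau)$.
\item Terms with exactly one such index give $O(\sqrt\tau\,m_0)$.
\item The remaining terms are the entries of $C_\M$. Their coefficients are at most $\frac12+O(\sqrt\tau)$.
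\end{itemize}
Thus
\begin{equation}\label{4.12}
-3\E\le6+\tfrac12\|C_\M\|^2+O(\mathcal R).
\end{equation}

Since $b_{ij,il}=-\frac12b_{ii,jl}$, the two diagonal blocks of $C_\M$, indexed by $(1j,1l)$ and $(2j,2l)$, have norm $O(\sqrt\tau)$. A symmetric matrix with two zero diagonal blocks has symmetric spectrum, and $T\mapsto T_-$ is $1$-Lipschitz for $\|\cdot\|$. Hence $\|C_\M\|\le\sqrt2\|(C_\M)_-\|+O(\sqrt\tau)$. By Jensen's inequality and $C_-^2\le d^2+(1+|d|)\N$,
$$\|(C_\M)_-\|^2\le\tr_\M(C_-^2)\le2nd^2+(1+|d|)\nu\le X+O(\tau+\Xi/n).$$
So $\frac12\|C_\M\|^2\le X+O(\mathcal R)$. By \eqref{4.11}, also $\frac12\|C_\M\|^2\le X+Y+O(\mathcal R)$. Averaging these two bounds and using \eqref{4.10} and \eqref{4.12}, we obtain $U\le O(\mathcal R)$. Both $X$ and $X+Y$ are at least $-O(\mathcal R)$, and their sum is $U$. Therefore $\Xi=O(\mathcal R)$. For large $n$ this gives $\Xi=O(\tau)$, and then $m_0=O(\tau)$ and $d=O(\tau/n)$.

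\emph{Step 2: a contradiction.} Let $\eta=n^{-1/3}$. Put $\hat a_i=0$ if $i\ge3$ and $a_i<\eta\sqrt\tau$, and $\hat a_i=a_i$ otherwise. Let $\hat w_{ij}=a_i^2+a_j^2+2\hat a_i\hat a_j$. Then $w-\hat w$ is $O(\eta\sqrt\tau)$ on $\M$ and $O(\eta\tau)$ elsewhere. So $\tr((w-\hat w)C^2)=O(\eta\tau)$, by Step 1. Since $\sum\hat a_i=O(\eta^{-1})$, we also have
$$\tr\hat w=n+O(\eta^{-2}),\qquad\tr(\hat wC)=1-C(\diag\hat a,\diag\hat a)\in[0,2].$$
The array $\varepsilon$ has $O(1)$ nonzero entries, and $\hat w=w$ at those entries. Hence $\omega=\hat w-\varepsilon$ satisfies $0\le\omega\le1$. Apply \eqref{4.5} to $\tr(\omega C^2)$, and use $\tr(\varepsilon C^2)\le\tr\varepsilon$. Lemma \ref{lem4.4} then gives
\begin{equation}\label{4.13}
-3\E\le2+Y+2\tr(\omega\N)+H+O(\eta\tau).
\end{equation}

Let $h=\diag(1-\omega_{ii})$. We have $\omega_{11},\omega_{22}=1-O(\tau)$ and $\sum_{j\ge3}\omega_{jj}\le4\tau$. So $\tr h=n-2+O(\tau)$, and by \eqref{4.3}
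$$-C(h,h)=n-2\sum_i\omega_{ii}+\sum_{i,j}K_{ij}\omega_{ii}\omega_{jj}=n-2+O(\tau).$$
The Cauchy--Schwarz inequality gives $1-\omega\ge h\otimes h/\tr h$. Therefore
$$\tr((1-\omega)\N)\ge\frac{-C(h,h)-d|h|^2}{\tr h}\ge1-O(\tau/n),$$
and so $\tr(\omega\N)\le X+1+O(\tau/n)$. Now \eqref{4.13} and Lemma \ref{lem4.5} give
$$-3\E\le6+U-\tfrac\tau{12}+O(\eta\tau).$$
Since $U=O(\tau)$ and $\tau>0$, this contradicts \eqref{4.10} for large $n$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{pro4.2}}]
It remains to treat the case \eqref{4.3}. By \eqref{2.3} and Lemma \ref{lem3.1}, $\widetilde{Q(W)}(S,S)=-1-\sigma-\E$.

Suppose first that $C$ has no trace-free eigenvector with eigenvalue $-1$. Then $CS=S$. Moreover $\tau>0$: otherwise $K_{12}=1$ by \eqref{4.9}, and $e_{11}+e_{22}-\frac2ng$ would be such an eigenvector. Take $\ell(W')=\widetilde{W'}(S,S)/(n-2)$. By Lemma \ref{lem4.6} and \eqref{4.4},
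$$\frac{\ell(Q(W))}{F(W)}=1+\frac{n-1}{n-2}(-\E-2)<c_n\Lambda_k .$$

Otherwise choose $S$ with $CS=-S$, and take $\ell(W')=-\widetilde{W'}(S,S)/n$. By Lemma \ref{lem4.3} and \eqref{4.4},
$$\frac{\ell(Q(W))}{F(W)}=1+\frac{n-1}n\E\le c_n\Lambda_k .$$
If equality holds, then $c_n\Lambda_k=1$ and $A=A_1\oplus A_2$. Let $n_i$, $B_i$ and $P_i$ denote the dimension of $A_i$ and the quantities $B$, $P$ of its Weyl tensor. Since $Q$ respects direct sums and all three tensors have Einstein constant $1$, formula \eqref{2.3} gives
$$P-\|B\|^2=\sum_{i=1}^2\big(P_i-\|B_i\|^2\big).$$
If $n_i\le3$, then $B_i=0$. If $n_i\ge4$, then $B_i\ge-\frac1{n_i-1}$, and Lemma \ref{lem3.4}(1) gives $P_i\le\frac{n_i+2}{3n_i}\|B_i\|^2\le\frac12\|B_i\|^2$. Hence $P\le\|B\|^2$, with equality only if both $A_i$ have constant curvature.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th2}}]
Let $u=F(W)$ and $v=\frac{c_n}{n-1}\Lambda_k$. Locally $u$ is a supremum of smooth functions with uniformly bounded Hessians, so it is Lipschitz and semiconvex. At a point $x$ with $W\ne0$, extend the functional $\ell$ of Proposition \ref{pro4.2} by parallel transport along radial geodesics. Then $\ell(W)$ touches $u$ from below at $x$, and
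\begin{equation}\label{4.14}
\Delta(\ell(W))=2(n-1)u-2\ell(Q(W))\ge2(n-1)(1-v)u\qquad\text{at }x.
\end{equation}
At a zero of $W$, the zero function touches $u$ from below. Hence $\Delta u\ge2(n-1)(1-v)u$ at almost every point. By semiconvexity this also holds in the sense of distributions, and it gives \eqref{4.1} with $a=2(n-1)$.

For $n\ge10$ we have $a\le\frac{n(n-2)}4$. So Lemma \ref{lem4.1} shows that $u$ is a positive constant and $v\equiv1$. Now $\ell(W)$ has a maximum at $x$, so \eqref{4.14} forces equality in \eqref{4.2} at every point. By Proposition \ref{pro4.2}, $P\le(n-1)\|B\|^2$ on $M$. Integrating \eqref{2.4} gives $\nabla R=0$ and $P=(n-1)\|B\|^2$. Thus $W$ is a positive multiple of the Weyl tensor of one of the models, and $v=1$ fixes the multiple. Cartan's theorem completes the proof.
\end{proof}

\end{document}
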